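\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Tres}{\mathcal T^{\mathrm{res}}}
\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\kk}{\mathbf k}
\newcommand{\ep}{\epsilon}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_n}
\newcommand{\sltor}{U_q'(\mathfrak{sl}_{n,tor})}
\newcommand{\vac}[1]{|{#1}\rangle}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Toroidal actions over a commutative ring]
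{Toroidal actions on the $q$-Fock space over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varagnolo and Vasserot, and Saito, Takemura and Uglov, showed that the $q$-deformed Fock space is a module of level $(0,1)$ over the quantum toroidal algebra $\sltor$, $n\geq3$. We show that this action, with its divided powers, is defined over $\Z[q^{\pm1},\kappa^{\pm1}]$, and we determine all submodules after an arbitrary change of the base ring. They correspond to the submodules of a ring of symmetric functions over an explicit Heisenberg algebra. Over a field of any characteristic the Fock space is irreducible if and only if neither $q\kappa$ nor $q/\kappa$ is a root of unity. For all parameters we find its graded composition factors and their characters. The proof rests on an explicit integral boson-fermion correspondence. This correspondence also proves the conjecture of Saito, Takemura and Uglov that at $p=q^{2n}$ the level $0$ action commutes with the positive bosons.
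\end{abstract}
\maketitle

\section{Introduction}

The quantum toroidal algebra $\sltor$ of \cite{GKV,VV1} depends on two parameters $q,\kappa$ and is generated by two copies of $U_q'(\sll)$. The $q$-deformed Fock space of \cite{H,KMS} carries two actions of $U_q'(\sll)$. One is the standard action $U_1$ of level $1$, which commutes with bosons $B_r$, $r\neq0$. The other is an action $U_0$ of level $0$, built from Cherednik's operators and depending on a parameter $p$ \cite{TU1}. For $n\geq 3$ and $p=(q/\kappa)^n$ the two combine into an action of $\sltor$. This was found by Varagnolo and Vasserot \cite{VV2}. It is the main theorem of Saito, Takemura and Uglov \cite{STU}, who gave a detailed proof, and it was extended to higher levels in \cite{TU2}.

For generic complex parameters this module is well understood. Nagao \cite{N} identified it with the equivariant $K$-theory of cyclic quiver varieties, and a combinatorial construction was given in \cite{FJMM}. Tsymbaliuk \cite{Ts} showed that Miki's automorphism \cite{Mi} relates it to Saito's vertex representation \cite{S}. As Wen points out in \cite{W}, that isomorphism is not explicit. It also does not tell us what the Fock space becomes at special values of the parameters, since it may acquire zeros and poles there. Concerning special values, \cite{STU} obtains irreducibility for $|p|\neq1$ and $q$ close to $1$, and shows that at $p=1$ the bosons $B_{-r}$ $(r>0)$ commute with $U_0$. Conjecture 1 of \cite{STU} states that at $p=q^{2n}$ the bosons $B_r$ $(r>0)$ commute with $U_0$.

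In this paper we define the toroidal action over every commutative ring $k$, for all units $q,\kappa\in k$, and we determine all its submodules (Theorem \ref{t:main}). We identify the Fock space with a direct sum of copies of the ring $\cS_k$ of symmetric functions in $n$ alphabets. The toroidal submodules are then exactly the sums of copies of one submodule of $\cS_k$ which is stable under $n$ explicit multiplication series and $n$ explicit translations. They are automatically stable under divided powers.

When $k$ is a field we deduce that the Fock space is irreducible precisely when neither $p$ nor $pq^{-2n}$ is a root of unity. In all cases its graded composition factors are shifts of a single module, whose character we give by a product formula (Theorem \ref{t:irr}). Here $q$ may be a root of unity and the characteristic is arbitrary. We also show that the irreducible level $1$ modules of $U_q'(\sll)$ carry toroidal actions over every field (Corollary \ref{c:level1}). Finally, over any ring, $B_{-r}$ commutes with $U_0$ if and only if $p^r=1$, and $B_r$ does so if and only if $p^r=q^{2nr}$ (Theorem \ref{t:conj}). This contains the conjecture of \cite{STU}.

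Our method is to sort the factors of a semi-infinite wedge by their residues modulo $n$. The sorted wedges stabilize and correspond to products of Schur functions. On them the Demazure--Lusztig factors of Cherednik's operators cancel, and the generators of $U_0$ become coefficients of vertex operators (Theorem \ref{t:bos}).

Several ingredients come from earlier work. Separating the residues is the abacus idea used for the Fock space in \cite{LM}. The sums in Section \ref{s:fin} are of the kind found by Ginzburg and Vasserot \cite{GV}, and our vertex operators are a form of those of \cite{S}. The computation of divided powers follows Chari and Jing \cite{CJ}, who constructed the integral basic module of a quantum affine algebra. For that module, the reduction of the contravariant form to a form on symmetric functions is used in \cite{BK,Hi,ET}. We take the toroidal relations from \cite{STU} and do not prove them again. Fock spaces of higher level are not treated.

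\section{The toroidal action on the Fock space}

Let $n\geq2$, $\A=\Z[q^{\pm1},\kappa^{\pm1}]$ and $p=q^n\kappa^{-n}$. We embed $\A$ in $\C$ by giving $q,\kappa$ algebraically independent values, so that the results of \cite{KMS,STU} apply. Other parameters and other rings are reached by base change from $\A$. Our conventions are those of \cite{STU}, written in the variables $x_j=z_j^{-1}$.

\subsection{$q$-wedge product}
Let $s_j$ exchange $x_j$ and $x_{j+1}$, and put
\[
g_j=q-\frac{qx_j-q^{-1}x_{j+1}}{x_j-x_{j+1}}\,(1-s_j).
\]
These operators satisfy the braid relations and $(g_j-q)(g_j+q^{-1})=0$. Let $V=\C^n$ have basis $v_1,\dots,v_n$. We write the basis vectors of $V^{\otimes N}$ as words in the letters $1,\dots,n$. The wedge product $\wedge^NV(z)$ is the quotient of $\C[x_1^{\pm1},\dots,x_N^{\pm1}]\otimes V^{\otimes N}$ by the relations
\begin{equation}\label{e:rel}
\begin{aligned}
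f\otimes(\cdots\ep\,\ep'\cdots)&=-g_jf\otimes(\cdots\ep'\,\ep\cdots)\qquad(\ep<\ep'),\\
f\otimes(\cdots\ep\,\ep\cdots)&=-q\,g_jf\otimes(\cdots\ep\,\ep\cdots),
\end{aligned}
\end{equation}
where the letters shown are in positions $j,j+1$.

Put $u_{\ep+nm}=x^mv_\ep$ for $1\leq\ep\leq n$, and call $\ep$ the \emph{colour} of the index $\ep+nm$. The wedges $u_{k_1}\wedge\dots\wedge u_{k_N}$ with $k_1>\dots>k_N$ are called normally ordered, and they form a basis \cite{KMS}. Adjacent factors of the same colour anticommute. For $l<m$ of different colours,
\begin{equation}\label{e:no}
u_l\wedge u_m=-q\,u_m\wedge u_l+\sum c_{l'm'}\,u_{m'}\wedge u_{l'},\qquad c_{l'm'}\in\Z[q].
\end{equation}
In the sum $l<l'<m'<m$, $l'+m'=l+m$, and $l',m'$ have the same set of colours as $l,m$.

Write $\vac c=u_c\wedge u_{c-1}\wedge\cdots$. The Fock space of charge $M$ has a basis of normally ordered semi-infinite wedges $w=u_{k_1}\wedge u_{k_2}\wedge\cdots$ with $k_j=M-j+1$ for large $j$. Let $\cF_M$ be the $\A$-span of this basis, and $\cF=\bigoplus_M\cF_M$. For a commutative $\A$-algebra $k$ put $\cF_M(k)=k\otimes_\A\cF_M$. The \emph{size} of a wedge, normally ordered or not, is
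\[
\|w\|=\sum_j(k_j-M+j-1).
\]
Normal ordering preserves the size.

\subsection{The two actions of $U_q'(\sll)$}\label{s:two}
Cherednik's operators, denoted $q^{1-N}Y_j^{(N)}$ in \cite{STU}, are
\[
Y_j=q^{1-N}g_j^{-1}\cdots g_{N-1}^{-1}\,\omega\,g_1\cdots g_{j-1},\qquad
\omega f=f(p^{-1}x_N,x_1,\dots,x_{N-1}).
\]
Let $E^{i,i'}_j$ be a matrix unit acting in the $j$th factor of $V^{\otimes N}$. Read the letter $n+1$ as $1$, and put $K^i_j=q^{E_j^{i,i}-E_j^{i+1,i+1}}$. The level $0$ action on $\wedge^NV(z)$ is given, for $1\leq i\leq n$, by $\kk_i=K^i_1\cdots K^i_N$ and
\begin{equation}\label{e:ef}
\begin{aligned}
\ee_i(f\otimes v)&=\sum_jY_j^{-\delta_{in}}f\otimes E_j^{i,i+1}K^i_{j+1}\cdots K^i_Nv,\\
\ff_i(f\otimes v)&=\sum_jY_j^{\delta_{in}}f\otimes(K^i_1\cdots K^i_{j-1})^{-1}E_j^{i+1,i}v.
\end{aligned}
\end{equation}
Our $\ee_n,\ff_n$ are the $\ee_0,\ff_0$ of \cite{STU}.

For all large $l$, a given vector of the Fock space is uniquely of the form $w_l\wedge\vac{-nl}$, where $w_l$ is a combination of finite wedges with all indices greater than $-nl$. The action $U_0$ is obtained by applying \eqref{e:ef} to $w_l$ for large $l$ \cite[\S5.1]{STU}.

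Let $\psi:\cF_M\to\cF_{M+1}$ add $1$ to every index of a wedge. The Chevalley generators $E_i,F_i,K_i$ $(i\in\Z/n\Z)$ of the level $1$ action $U_1$ equal $\ee_i,\ff_i,\kk_i$ for $i\neq0$. They satisfy $\psi^{-1}X_i\psi=X_{i-1}$ for $X=E,F,K$.

We use the following properties of the bosons; see \cite{KMS} and \cite[\S6.2]{STU}. They commute with $U_1$, and
\begin{equation}\label{e:BB}
[B_r,B_s]=\delta_{r+s,0}\,r\,\frac{1-q^{2nr}}{1-q^{2r}}.
\end{equation}
For $r>0$ we have $B_r\vac M=0$, and $B_{-r}$ multiplies $w_l$ by $\sum_jx_j^r$ when $l$ is large. The space $\cF_M(\C)$ is generated from $\vac M$ by $U_1$ and the $B_{-r}$.

We also need Lusztig's symmetries $T''_{i,1}$, $1\leq i<n$. By \cite[5.3.4]{L}, one of the two operators $(T''_{i,1})^{\pm1}$ acts factor by factor on a product (lowest weight vector)$\otimes$(highest weight vector) for the $i$th copy of $U_q(\mathfrak{sl}_2)$. We call this one $T_i$. Thus, if the words $y,y'$ contain neither $i$ nor $i+1$, then
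\begin{equation}\label{e:T}
T_i\bigl((i+1)^r\,y\;i^s\,y'\bigr)\in\pm q^{\Z}\,\bigl(i^r\,y\,(i+1)^s\,y'\bigr).
\end{equation}

\subsection{The quantum toroidal algebra}
In this subsection $n\geq3$. The algebra $\sltor$ has generators $E_{i,k},F_{i,k},H_{i,l},K_i^{\pm1}$ with generating series $E_i(z),F_i(z),K_i^\pm(z)$, $i\in\Z/n\Z$, and a central element $q^{c/2}$ which will act as $1$. The relations are listed in \cite[\S2.3]{STU}.

\begin{thm}[\cite{VV2}, {\cite[\S6.1]{STU}}]\label{t:stu}
The algebra $\sltor$ acts on $\cF_M(\C)$. Its vertical subalgebra acts by $U_0$ and its horizontal subalgebra by $U_1$. For $X=E,F,K^\pm$ and all $i$ one has $\psi^{-1}X_i(z)\psi=X_{i-1}(q^{-1}\kappa z)$.
\end{thm}

Let $\cT$ be the $\A$-algebra of operators generated by all $E_{i,k},F_{i,k},K_i^{\pm1}$. Lusztig's form of $U_0$ is the $\A$-algebra generated by the $\kk_i^{\pm1}$ and the divided powers $\ee_i^{(r)},\ff_i^{(r)}$. Let $\Tres$ be generated by its conjugates under all powers of $\psi$.

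\begin{lemma}\label{l:T}
The algebra $\cT$ is generated by the Chevalley generators of $U_0$ and $U_1$, and it is normalized by $\psi$ and by $T_1,\dots,T_{n-1}$. The algebra $\Tres$ contains $\cT$, the divided powers of all $E_{i,k},F_{i,k}$, and the elements $lH_{i,l}/[l]$.
\end{lemma}

\begin{proof}
For $i\neq0$ the $E_{i,k},F_{i,k}$ are, up to units of $\A$, the Drinfeld generators of $U_0$. These are images of Chevalley generators under the extended braid group, up to signs \cite{B}. Since $n\geq3$, the braid automorphisms send Chevalley generators to polynomials in them with coefficients in $\Z[q^{\pm1}]$ \cite[37.1.3]{L}. Conversely, $\ee_n$ and $\ff_n$ are iterated $q$-commutators of Drinfeld generators, multiplied by Cartan generators and a unit.

The toroidal relations give $[E_{1,\pm1},F_{1,0}]=K_1^{\pm1}H_{1,\pm1}$. They also show that $[H_{1,\pm1},X_{0,k}]$ is a unit multiple of $X_{0,k\pm1}$ for $X=E,F$. This proves the statement on generators. Conjugation by $T_i$ induces a braid automorphism on both $U_0$ and $U_1$, so it preserves $\cT$. For $\psi$ use Theorem \ref{t:stu}.

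Lusztig's form is stable under the braid group and contains $lH_{i,l}/[l]$ for $i\neq0$ \cite{CP}. Conjugation by $\psi$ gives the case $i=0$.
\end{proof}

\section{Vertex operators and the finite wedge product}\label{s:fin}

In this section and the next $n\geq2$.

\subsection{Vertex operators}
Let $\cS$ be the $n$th tensor power of the ring of symmetric functions over $\A$, with alphabets $X_1,\dots,X_n$. We denote its part of degree at most $D$ by $\cS_{\leq D}$, and put $\cS_k=k\otimes_\A\cS$. Let $P_{i,r}$ be the $r$th power sum of $X_i$. We set
\[
X_{n+1}=p^{-1}X_1,\qquad\text{so that}\qquad P_{n+1,r}=p^{-r}P_{1,r}.
\]
For $1\leq i\leq n$ define multiplication operators $h_{i,r}$ by
\[
h_i(w)=\sum_{r\geq0}h_{i,r}w^{-r}
=\frac{\prod_{y\in X_i}(1-q^{-2}y/w)}{\prod_{x\in X_{i+1}}(1-x/w)}.
\]
Let $t_i(w)=\sum_{r\geq0}t_{i,r}w^r$ be the ring homomorphism $\cS\to\cS[w]$ which adds $w$ to the alphabet $X_i$ and subtracts it from $X_{i+1}$:
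\[
P_{i,r}\mapsto P_{i,r}+w^r,\qquad P_{i+1,r}\mapsto P_{i+1,r}-w^r.
\]
The other alphabets are fixed. This map is defined over $\A$, since it multiplies each series $\prod_{x\in X_j}(1-xy)^{-1}$ by $1$, $(1-wy)^{\pm1}$ or $1-pwy$. The operator $h_{i,r}$ raises the degree by $r$ and $t_{i,r}$ lowers it by $r$. We say that both have degree $r$.

Let $\cH\subset\End_\A\cS$ be the algebra generated by all $h_{i,r}$ and $t_{i,r}$. Define $n\times n$ matrices $\mathsf A$, $\mathsf D$ and $\mathsf C=(c_{ij})=\mathsf{AD}$ by
\[
(\mathsf A\xi)_i=\xi_{i+1}-q^{-2}\xi_i\quad(\xi_{n+1}=p^{-1}\xi_1),\qquad
(\mathsf D\eta)_i=\eta_i-\eta_{i-1}\quad(\eta_0=p\eta_n).
\]
On these matrices and their entries, a superscript $(r)$ means that $q,p$ are replaced by $q^r,p^r$. The $h_{i,r}$ commute with each other, and so do the $t_{i,r}$. Since $\log h_i(y)=\sum_r(P_{i+1,r}-q^{-2r}P_{i,r})y^{-r}/r$, we have
\begin{equation}\label{e:th}
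t_j(w)h_i(y)=\exp\Bigl(\sum_{r\geq1}\frac{c_{ij}^{(r)}}{r}\frac{w^r}{y^r}\Bigr)h_i(y)t_j(w).
\end{equation}
The exponential lies in $\A[[w/y]]$. Hence $\cH$ is spanned by the products $ht$, where $h$ is a monomial in the $h_{i,r}$ and $t$ is a monomial in the $t_{i,r}$. Note that $c_{ii}=-1-q^{-2}$.

The vertex operators $\Gamma_i^\pm(w)=\sum_{d\in\Z}\Gamma^\pm_{i,d}w^{-d}$ are
\[
\Gamma_i^-(w)=h_i(w)\,t_i(w),\qquad\Gamma_i^+(w)=h_i(q^{-2}w)^{-1}\,t_i(w)^{-1}.
\]
In a normally ordered product $\no{\cdots}$ of vertex operators all series $h_i^{\pm1}$ are placed to the left of all series $t_i^{\pm1}$.

\subsection{The level $0$ action on symmetric polynomials}
For a set $I$ of consecutive positions put
\[
\partial_If=\sum_{s\in\mathfrak S_I}s\Bigl(f\Big/\prod_{j<k\text{ in }I}(x_j-x_k)\Bigr).
\]

\begin{lemma}\label{l:hecke}
Let $G=\sum_{j=1}^m(-q)^{1-j}g_1\cdots g_{j-1}$ and $G'=\sum_{j=1}^m(-q)^{j-m}g_{m-1}\cdots g_j$. Then
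\[
\partial_{[2,m]}G=\prod_{k>1}(x_1-q^{-2}x_k)\,\partial_{[1,m]},\qquad
\partial_{[1,m-1]}G'=\prod_{j<m}(x_j-q^{-2}x_m)\,\partial_{[1,m]}.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak a_I=\sum_{s\in\mathfrak S_I}(-q)^{-\operatorname{length}(s)}g_s$. It is a left multiple of $1-q^{-1}g_j$ whenever $j,j+1\in I$, so $\mathfrak a_Is_j=-\mathfrak a_I$. Hence $\mathfrak a_I$ is a rational function times $\partial_I$. Comparing the coefficients of the longest permutation gives the standard formula
\[
\mathfrak a_I=\prod_{j<k\text{ in }I}(x_j-q^{-2}x_k)\,\partial_I.
\]
Now use the coset decompositions $\mathfrak a_{[1,m]}=\mathfrak a_{[2,m]}G=\mathfrak a_{[1,m-1]}G'$.
\end{proof}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard orthonormal basis of $\Z^n$. Indices of vectors in $\Z^n$ are read modulo $n$. Put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and $|a|=\sum_ia_i$.

Given $a\in\Z^n$, take $l$ such that all $\nu_i=a_i+l$ are positive, and put $N=|\nu|$. Let $v_\nu$ be the decreasing word $n^{\nu_n}\cdots2^{\nu_2}1^{\nu_1}$. The positions of the letter $i$ form the \emph{block} $i$. Let $\partial_\nu$ be the product of the $\partial_I$ over the blocks. By the second relation in \eqref{e:rel}, $f\otimes v_\nu=0$ if $f$ is symmetric in two adjacent variables of one block. So $f\otimes v_\nu$ depends only on $\partial_\nu f$.

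For $\varphi\in\cS$, specialize each $X_i$ to the variables of block $i$, choose a polynomial $f$ with $\partial_\nu f=\varphi$, and put
\[
[\varphi,a]_l=(x_1\cdots x_N)^{-l}f\otimes v_\nu\in\wedge^NV(z).
\]

\begin{prop}\label{p:fin}
Let $1\leq i\leq n$, $d=a_i-a_{i+1}-1$ and $\gamma=(-q)^{\nu_{i+1}}\bigl(p^{-a_1}(-q)^{1-N}\bigr)^{\delta_{in}}$. If all $\nu_j\geq2$, then
\[
\ff_i[\varphi,a]_l=\gamma\,[\Gamma^-_{i,d}\varphi,\,a-\alpha_i]_l,\qquad
\ee_i[\varphi,a-\alpha_i]_l=q^d\gamma^{-1}[\Gamma^+_{i,-d}\varphi,\,a]_l.
\]
\end{prop}

\begin{proof}
Write $\delta=\delta_{in}$. The factor $(x_1\cdots x_N)^{-l}$ contributes $p^{l\delta}$ to $\ff_i$ and $p^{-l\delta}$ to $\ee_i$, so we may work with $f\otimes v_\nu$.

Each summand in \eqref{e:ef} changes one letter. Using \eqref{e:rel}, carry the new letter to the end of block $i+1$ in the case of $\ff_i$, and to the beginning of block $i$ in the case of $\ee_i$. For $i=n$ it travels to position $N$, respectively $1$. The operators produced on the way cancel against $Y_j^{\pm1}$:
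\[
g_{N-1}\cdots g_jY_j=q^{1-N}\omega g_1\cdots g_{j-1},\qquad
g_1\cdots g_{j-1}Y_j^{-1}=q^{N-1}\omega^{-1}g_{N-1}\cdots g_j.
\]
For all $i$ we obtain
\begin{align*}
\ff_i(f\otimes v_\nu)&=q^{\nu_{i+1}}\bigl((-q)^{1-N}\omega\bigr)^{\delta}Gf\otimes v_{\nu-\alpha_i},\\
\ee_i(f\otimes v_\nu)&=q^{\nu_i}\bigl((-q)^{1-N}\omega\bigr)^{-\delta}G'f\otimes v_{\nu+\alpha_i},
\end{align*}
where $G$ acts in the variables of block $i$ of $v_\nu$, and $G'$ in those of block $i+1$.

Now antisymmetrize, first in the variables other than the one that has changed its block. Lemma \ref{l:hecke} gives
\begin{align*}
\partial_{\nu-\alpha_i}\omega^{\delta}Gf
&=(-p^{-\delta})^{\nu_{i+1}}\sum_{x\in X_{i+1}}
\frac{\prod_{y\in X_i}(x-q^{-2}y)}{\prod_{x'\in X_{i+1}\setminus x}(x-x')}\;t_i(x)\varphi,\\
\partial_{\nu+\alpha_i}\omega^{-\delta}G'f
&=(-q^{-2}p^{\delta})^{\nu_{i+1}-1}\sum_{x\in X_i}
\frac{\prod_{y\in X_{i+1}}(x-q^{2}y)}{\prod_{x'\in X_i\setminus x}(x-x')}\;t_i(x)^{-1}\varphi.
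\end{align*}
On the right the alphabets are specialized to the new blocks, and $X_{n+1}=p^{-1}X_1$ as before.

The first sum is the sum of the residues at finite points of
\[
\frac{\prod_{y\in X_i}(w-q^{-2}y)}{\prod_{x\in X_{i+1}}(w-x)}\;t_i(w)\varphi
=w^{\nu_i-\nu_{i+1}-2}\,\Gamma_i^-(w)\varphi .
\]
It is therefore the coefficient of $w^{-1}$ at infinity, which is $\Gamma^-_{i,d}\varphi$. In the same way the second sum is $\Gamma^+_{i,\nu_{i+1}-\nu_i-1}\varphi$. Replace $\nu$ by $\nu-\alpha_i$ in the formulas for $\ee_i$ and collect the scalar factors.
\end{proof}

\section{Bosonization of the Fock space}

\subsection{Sorted wedges}

\begin{lemma}\label{l:move}
Let $w=u_{k_1}\wedge\dots\wedge u_{k_N}\wedge\vac c$ with $N>\|w\|$. Suppose that one index $k_j$ equals $c+1$ and that the others are larger. If $k_{j-1}$ and $k_j$ have different colours, and $w'$ is obtained by interchanging them, then $w=-q^{-1}w'$.
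\end{lemma}

\begin{proof}
By \eqref{e:no}, $w'+qw$ is a combination of wedges whose first $N$ indices all exceed $c+1$. This remains true after normal ordering. A normally ordered wedge of this kind has size at least $N$, so none can occur.
\end{proof}

Put $\sigma(\nu)=\sum_j(n-j)\binom{\nu_j}{2}$. For $\varphi\in\cS$ and $a\in\Z^n$ define
\begin{equation}\label{e:def}
\varphi e^a=(-q)^{-\sigma(\nu)}\,[\varphi,a]_l\wedge\vac{-nl},\qquad l\gg0.
\end{equation}

\begin{prop}\label{p:basis}
The vector \eqref{e:def} is independent of $l$ for large $l$. The maps $\varphi\mapsto\varphi e^a$ are injective and $\cF_M=\bigoplus_{|a|=M}\cS e^a$. For homogeneous $\varphi$,
\begin{equation}\label{e:size}
\|\varphi e^a\|=n\deg\varphi+\sum_i\Bigl(\frac n2a_i(a_i-1)+ia_i\Bigr)-\frac{M(M+1)}2.
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi=\prod_is_{\lambda^i}(X_i)$ be a product of Schur functions. By the bialternant formula, $[\varphi,a]_l$ is the wedge with the indices
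\begin{equation}\label{e:ind}
i+n(\lambda^i_j+a_i-j),\qquad 1\leq i\leq n,\quad1\leq j\leq\nu_i,
\end{equation}
sorted by decreasing colour, and decreasingly within each colour. This gives \eqref{e:size}.

Passing from $l$ to $l+1$ adds the index $i-n(l+1)$ at the end of block $i$, for each $i$. Take these factors out of $\vac{-nl}$ one at a time, for $i=n,\dots,1$, and move each into place by Lemma \ref{l:move}. The number of interchanges is $\sum_j(n-j)\nu_j$, which is the increase of $\sigma$. So \eqref{e:def} does not change.

Formula \eqref{e:ind}, with all $j\geq1$, is the abacus bijection between the data $(\lambda^1,\dots,\lambda^n,a)$ and the normally ordered wedges. By \eqref{e:no}, $\varphi e^a$ is a unit times the corresponding normally ordered wedge, plus an $\A$-combination of normally ordered wedges with a smaller value of $\sum_j\bigl(k_j^2-(M-j+1)^2\bigr)$. There are finitely many normally ordered wedges of given charge and size. Hence these vectors $\varphi e^a$ form an $\A$-basis.
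\end{proof}

Each $\kk_i$ acts on $\cS e^a$ as $q^{a_i-a_{i+1}}$. The difference $\sigma(\nu-\alpha_i)-\sigma(\nu)$ equals $(n-i-1)\nu_{i+1}-(n-i)(\nu_i-1)$ for $i<n$, and $(n-1)\nu_1$ for $i=n$. Inserting this in Proposition \ref{p:fin}, with $N=|a|+nl$, we obtain the following.

\begin{thm}\label{t:bos}
Let $1\leq i\leq n$ and $d=a_i-a_{i+1}-1$. Put $\gamma_i(a)=(-q)^{(i-n)d}$ for $i<n$, and $\gamma_n(a)=p^{-a_1}(-q)^{na_1+1-|a|}$. The action $U_0$ is given by
\[
\ff_i(\varphi e^a)=\gamma_i(a)\,(\Gamma^-_{i,d}\varphi)\,e^{a-\alpha_i},\qquad
\ee_i(\varphi e^{a-\alpha_i})=q^d\gamma_i(a)^{-1}(\Gamma^+_{i,-d}\varphi)\,e^a.
\]
\end{thm}

\subsection{The operator $\psi$}
Define $\Sigma(\varphi e^a)=\varphi e^{a+\varepsilon_n}$ and $T=T_1T_2\cdots T_{n-1}$.

\begin{lemma}\label{l:psi}
We have $\psi=T\Sigma\Delta$, where $\Delta$ acts on each $\cS e^a$ by a scalar in $\pm q^\Z$.
\end{lemma}

\begin{proof}
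Apply $\psi$ to the sorted wedge with indices \eqref{e:ind}. Its first block now has colour $1$, and its tail is $u_{1-nl}\wedge\vac{-nl}$. Move $u_{1-nl}$ to the end of the first block by Lemma \ref{l:move}. The resulting finite wedge has the same monomial in the $x_j$ as $[\varphi,a+\varepsilon_n]_l$, and its word is
\[
1^{\nu_n+1}\,n^{\nu_{n-1}}\cdots2^{\nu_1}.
\]
By \eqref{e:T}, this word is $Tv_{\nu+\varepsilon_n}$ up to a factor in $\pm q^\Z$. So $\psi(\varphi e^a)=c\,T(\varphi e^{a+\varepsilon_n})$ for large $l$, where $c\in\pm q^\Z$ depends only on $a$ and $l$. The case $\varphi=1$ shows that $c$ does not depend on $l$.
\end{proof}

\subsection{The bosons}

\begin{prop}\label{p:B}
For $r>0$ the bosons act on each $\cS e^a$ by
\[
B_{-r}=\sum_{i=1}^nP_{i,r},\qquad
B_r=\sum_{i=1}^nq^{2(n-i)r}\,r\frac{\partial}{\partial P_{i,r}}.
\]
\end{prop}

\begin{proof}
The first formula follows from the description of $B_{-r}$ in Section \ref{s:two}. Let $B'_r$ be the right side of the second. It commutes with all $t_i(w)$, and for $i<n$ it kills $P_{i+1,s}-q^{-2s}P_{i,s}$ for every $s$. By Theorem \ref{t:bos} it commutes with $\ee_i,\ff_i,\kk_i$ for $i<n$, hence with $T$. It also commutes with $\Sigma$ and $\Delta$. By Lemma \ref{l:psi} it commutes with $\psi$, and so with all of $U_1$.

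By \eqref{e:BB}, $[B'_r,B_{-s}]=[B_r,B_{-s}]$ for $s>0$. Both operators kill $\vac M$, since they lower the size. As $\vac M$ generates the Fock space under $U_1$ and the $B_{-s}$, we get $B'_r=B_r$.
\end{proof}

The operators $r\,\partial/\partial P_{i,r}$ preserve $\cS$ \cite[I.5, Ex.~3]{M}. So the bosons and the Chevalley generators of $U_0$ act on every $\cF_M(k)$.

\begin{thm}\label{t:conj}
Let $n\geq2$, let $k$ be a commutative $\A$-algebra, and let $r>0$. On $\cF_M(k)$,
\[
[B_{-r},U_0]=0\iff p^r=1,\qquad[B_r,U_0]=0\iff p^r=q^{2nr}.
\]
In particular Conjecture 1 of \cite{STU} is true.
\end{thm}

\begin{proof}
Only $\ee_n$ and $\ff_n$ have to be considered. By Proposition \ref{p:B},
\begin{align*}
[B_{-r},\Gamma_n^\pm(w)]&=\pm(1-p^r)\,w^r\,\Gamma_n^\pm(w),\\
[B_r,\Gamma_n^\pm(w)]&=\pm q^{-r\pm r}(1-q^{2nr}p^{-r})\,w^{-r}\,\Gamma_n^\pm(w).
\end{align*}
By Theorem \ref{t:bos} the conditions are sufficient. For the converse, note that $a_n-a_1-1$ takes arbitrarily large values on $\cF_M$. For $d\geq0$ the function $\Gamma^-_{n,d}1=h_{n,d}$ contains $x^d$, $x\in X_1$, with the invertible coefficient $p^{-d}$. So the commutator with $\ff_n$ vanishes only if the scalar factor above is zero in $k$.
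\end{proof}

\section{Toroidal submodules of the Fock space}

From now on $n\geq3$.

For an algebra $\mathcal B$ of operators on an $\A$-module, its \emph{closure} $\overline{\mathcal B}$ consists of the operators which agree with some element of $\mathcal B$ on any given finite set of vectors. It is an algebra and equals its own closure. After any base change, $\mathcal B$ and $\overline{\mathcal B}$ have the same invariant submodules and the same homomorphisms between subquotients. Indeed, each of these conditions can be tested on finitely many vectors at a time.

For $Y\in\End\cS$ and $|a|=|b|$, let $Y^{b,a}\in\End\cF$ send $\varphi e^a$ to $(Y\varphi)e^b$ and kill the other summands. Let $\cG$ be the span of all $Y^{b,a}$ with $Y\in\cH$. On $\cF_M$ it is an algebra of finitely supported matrices over $\cH$. We shall show that $\cG$ and $\cT$ have the same closure on $\cF_M$.

\subsection{Divided powers}

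\begin{prop}\label{p:upper}
The algebra $\Tres$ preserves $\cF$ and is contained in $\overline\cG$.
\end{prop}

\begin{proof}
By \eqref{e:th},
\[
\Gamma_i^-(w_1)\cdots\Gamma_i^-(w_r)
=\prod_{j<k}\Bigl(1-\frac{w_j}{w_k}\Bigr)\Bigl(1-q^{-2}\frac{w_j}{w_k}\Bigr)
\,\no{\Gamma_i^-(w_1)\cdots\Gamma_i^-(w_r)}.
\]
Let $d=a_i-a_{i+1}-1$. For a polynomial $f(w_1,\dots,w_r)$ let $R(f)$ be the constant term of
\[
f\cdot(w_1\cdots w_r)^{d-2r+2}\prod_{j<k}(w_k-w_j)\;\no{\Gamma_i^-(w_1)\cdots\Gamma_i^-(w_r)}.
\]
By Theorem \ref{t:bos}, $\ff_i^r$ acts from $\cS e^a$ to $\cS e^{a-r\alpha_i}$ as a unit times $R\bigl(\prod_{j<k}(w_k-q^{-2}w_j)\bigr)$. Now $R(f)$ depends only on the antisymmetrization of $f$. The polynomials
\[
\prod_{j<k}(w_k-q^{-2}w_j)\qquad\text{and}\qquad q^{-r(r-1)/2}\,[r]!\,\prod_kw_k^{k-1}
\]
have the same antisymmetrization \cite[III (1.4)]{M}. Hence $\ff_i^{(r)}$ acts as a unit times $R(\prod_kw_k^{k-1})$. On each $\cS_{\leq D}$ this is a finite $\A$-combination of products $ht$. So $\ff_i^{(r)}\in\overline\cG$. The same argument, with $q^2$ in place of $q^{-2}$, applies to $\ee_i^{(r)}$.

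Thus $\overline\cG$ contains Lusztig's form of $U_0$. It then contains $T^{\pm1}$, because on each weight vector $T_i^{\pm1}$ is a finite $\A$-combination of products of divided powers \cite[5.2.1]{L}. Moreover $\Sigma$ and $\Delta$ normalize $\cG$. By Lemma \ref{l:psi}, $\psi$ normalizes $\overline\cG$, and the proposition follows.
\end{proof}

\subsection{Recovering the Heisenberg algebra}
For $J\subset\{1,\dots,n\}$ let $\cH_J\subset\cH$ be generated by the $h_{i,r},t_{i,r}$ with $i\in J$.

\begin{lemma}\label{l:extract}
Let $\cC\subset\End\cF$ be an algebra equal to its closure. Suppose that it contains $(\Gamma^\pm_{i,d})^{a\pm\alpha_i,a}$ for all $i\in J$, $d\in\Z$ and $a\in\Z^n$. Then it contains $Y^{b,a}$ whenever $Y\in\cH_J$ and $b-a\in\sum_{i\in J}\Z\alpha_i$.
\end{lemma}

\begin{proof}
Fix $a,b$ and $D$. Let $\cC'$ be the $\A$-module of restrictions to $\cS_{\leq D}$ of those $Y$ for which $Y^{b,a}\in\cC$. We must show that every product $ht\in\cH_J$ restricts to an element of $\cC'$.

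Give $\Gamma_i^\pm$ the weight $\pm\alpha_i$. Take a sequence $\Gamma_{(1)},\dots,\Gamma_{(m)}$ of vertex operators with indices in $J$ and total weight $b-a$. All coefficients of $\Pi=\Gamma_{(1)}(w_1)\cdots\Gamma_{(m)}(w_m)$ lie in $\cC'$. By \eqref{e:th}, $\Pi=\Xi\cdot\no{\Pi}$, where
\[
\Xi\in\A[[w_1/w_2,\dots,w_{m-1}/w_m]]
\]
has constant term $1$. On $\cS_{\leq D}$, the coefficient of $w_1^{k_1}\cdots w_m^{k_m}$ in $\Pi$ or in $\no\Pi$ vanishes unless $k_j+\dots+k_m\leq D$ for all $j$. Therefore each coefficient of $\no\Pi=\Xi^{-1}\Pi$ is a finite combination of coefficients of $\Pi$, and lies in $\cC'$.

Given $ht$, put into the sequence one $\Gamma_i^-$ for each factor $h_{i,r}$ or $t_{i,r}$ $(r>0)$. Add further terms to make the total weight $b-a$. In $\no\Pi$ take the coefficient of the following monomial: a variable attached to $h_{i,r}$ has exponent $-r$, a variable attached to $t_{i,r}$ has exponent $r$, and the remaining variables have exponent $0$. This coefficient is $ht$ plus a combination of products $h't'\in\cH_J$ with $\deg t'>\deg t$. Those with $\deg t'>D$ vanish on $\cS_{\leq D}$, and finitely many others occur. Descending induction on $\deg t$ completes the proof.
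\end{proof}

Let $\dot\cT$ be generated by $\cT$ and the projections $1^{a,a}$.

\begin{prop}\label{p:lower}
The closure $\cC$ of $\dot\cT$ contains $\cG$.
\end{prop}

\begin{proof}
The operators $\psi$ and $T$ normalize $\cT$ by Lemma \ref{l:T}, and they permute the projections. Also $\Delta^{\pm1}\in\cC$. By Lemma \ref{l:psi}, $\Sigma$ normalizes $\cC$.

By Theorem \ref{t:bos}, for all $i$ and $a$,
\begin{equation}\label{e:one}
(\Gamma^\pm_{i,d})^{a\pm\alpha_i,a}\in\cC\qquad\text{if}\quad d=\mp(a,\alpha_i)-1.
\end{equation}
We claim that this holds for every $d$. Conjugation by $\Sigma^m$ replaces $a$ by $a+m\varepsilon_n$ and leaves $d$ unchanged. Since $(\varepsilon_n,\alpha_i)=\pm1$ for $i=n-1,n$, the claim holds for these two values of $i$.

Suppose it holds for $i+1$, where $1\leq i\leq n-2$. Lemma \ref{l:extract} with $J=\{i+1\}$ gives $1^{a+m\alpha_{i+1},a}\in\cC$ for all $a,m$. Multiplying \eqref{e:one} on both sides by such elements, we may replace $a$ by $a+m\alpha_{i+1}$ without changing $d$. As $(\alpha_{i+1},\alpha_i)=-1$, the claim holds for $i$.

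Finally apply Lemma \ref{l:extract} with $J=\{1,\dots,n\}$.
\end{proof}

After a base change the $K_i$ need not separate the summands $\cS e^a$. The next lemma shows that the projections are nevertheless available.

\begin{lemma}\label{l:proj}
On $\cF_M$, the projections $1^{a,a}$ with $|a|=M$ lie in the closure of $\cT$.
\end{lemma}

\begin{proof}
Grade $\cF_M$ by $a$ and by size. The Chevalley generators are homogeneous, so $\cT$ is a graded algebra. In particular every element of $\dot\cT$ agrees on $\cS e^a$ with an element of $\cT$.

Fix $D$ and $b\neq a$ with $|b|=M$, and put $\beta=(D+1)(b-a)$. By Proposition \ref{p:lower} there are $\theta,\theta'\in\cT$ with
\[
\theta(\varphi e^a)=\varphi e^{a+\beta},\qquad\theta'(\varphi e^{a+\beta})=\varphi e^a\qquad(\varphi\in\cS_{\leq D}).
\]
Passing to homogeneous components, we may assume that both are homogeneous. By \eqref{e:size}, $\theta$ maps the degree $j$ part of $\cS e^b$ to the part of $\cS e^{b+\beta}$ of degree
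\[
j+(a-b,\beta)=j-(D+1)(a-b,a-b).
\]
This is negative for $j\leq D$. So $\theta'\theta$ is the identity on $\cS_{\leq D}e^a$, is zero on $\cS_{\leq D}e^b$, and preserves every $\cS_{\leq D}e^{b'}$. A product of such elements, over finitely many $b$, agrees with $1^{a,a}$ on any prescribed finite set.
\end{proof}

Propositions \ref{p:upper} and \ref{p:lower} and Lemma \ref{l:proj} show that $\cT$, $\Tres$ and $\cG$ have the same closure on $\cF_M$. Since $\cG$ acts there as a matrix algebra over $\cH$, we have proved our main result.

\begin{thm}\label{t:main}
Let $n\geq3$, let $k$ be any commutative ring, and let $q,\kappa\in k^\times$.
\begin{enumerate}
\item The toroidal action, including the divided powers of all $E_{i,m}$ and $F_{i,m}$, is defined on $\cF_M(k)=\bigoplus_{|a|=M}\cS_ke^a$.
\item The $k$-submodules of $\cF_M(k)$ stable under all $E_{i,m},F_{i,m},K_i^{\pm1}$ are exactly the sums
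\[
\bigoplus_{|a|=M}\mathcal Ne^a,
\]
where $\mathcal N\subset\cS_k$ is a $k$-submodule stable under all $h_{i,r}$ and $t_{i,r}$. Each of them is stable under $\Tres$.
\item The toroidal homomorphisms between two subquotients of $\cF_M(k)$ are exactly the maps induced by $\cH$-homomorphisms between the corresponding subquotients of $\cS_k$.
\end{enumerate}
\end{thm}

\section{Irreducible toroidal modules}

In this section $k$ is a field of characteristic $\ell\geq0$ and $q,\kappa\in k^\times$ are arbitrary.

\subsection{Irreducibility and composition factors}
Let $n_\ell$ be the largest power of $\ell$ dividing $n$, with $n_0=1$. Let $\chi(\cdot)$ be $1$ if the enclosed statement holds and $0$ otherwise. For $m\geq1$ put
\begin{equation}\label{e:mu}
\mu_m=\chi(p^m=1)+\chi(p^m=q^{2nm})-\chi\bigl(p^m=q^{2m}=1\text{ and }n_\ell\mid m\bigr).
\end{equation}

Let $R=k$ if $\ell=0$. If $\ell>0$, let $R$ be the discrete valuation ring of $\ell$-typical Witt vectors of $\bar k$, and replace $q,p$ by their Teichm\"uller lifts when forming matrices over $R$.

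\begin{lemma}\label{l:smith}
The elementary divisors of $\mathsf C^{(r)}$ over $R$ are
\[
(1,\dots,1),\qquad(1,\dots,1,0)\qquad\text{or}\qquad(1,\dots,1,s,0),
\]
according as none, one or both of the equations $p^r=1$, $p^r=q^{2nr}$ hold in $k$. In the last case $s=n$ if $q^{2r}=1$, and $s=0$ otherwise.
\end{lemma}

\begin{proof}
Each of $1-p^r$, $p^r-q^{2nr}$ and $1-q^{2r}$ is zero or a unit in $R$. The matrix $\mathsf A^{(r)}$ is invertible unless $p^r=q^{2nr}$. In that case its image is a direct summand of rank $n-1$, and its kernel is spanned by $(q^{2(n-i)r})_i$. The matrix $\mathsf D^{(r)}$ is invertible unless $p^r=1$. In that case its image is $\{\xi:\sum\xi_i=0\}$. This settles the first two cases. In the third,
\[
\operatorname{Im}\mathsf A^{(r)}/\operatorname{Im}\mathsf C^{(r)}\cong
R^n/(\operatorname{Ker}\mathsf A^{(r)}+\operatorname{Im}\mathsf D^{(r)})\cong R/(s),
\]
where $s=1+q^{2r}+\dots+q^{2(n-1)r}$. Since $q^{2nr}=1$, this $s$ has the stated value.
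\end{proof}

\begin{prop}\label{p:L}
All simple graded subquotients of the $\cH$-module $\cS_k$ are isomorphic, up to a shift of degree, to one module $L$. It is also simple as an ungraded module, and
\[
\sum_j(\dim L_j)\,y^j=\prod_{m\geq1}(1-y^m)^{\mu_m-n}.
\]
\end{prop}

\begin{proof}
For monomials $h,t$ of equal degree put $\langle t,h\rangle=th\cdot1\in k$. Let $v$ be a nonzero vector of lowest degree in a simple graded subquotient. The subquotient is spanned by the vectors $hv$. The action on them is determined by \eqref{e:th}, and $thv=\langle t,h\rangle v$ when the degrees agree. A combination of the $hv$ with $\deg h=j$ which is killed by all $t$ of degree $j$ generates a submodule not containing $v$, so it is zero. Thus the relations among the $hv$ are exactly those given by the kernel of the pairing. This proves uniqueness, and shows that $\dim L_j$ is the rank of the pairing in degree $j$. If a nonzero vector of $L$ has top component of degree $j$, then some $t$ of degree $j$ sends it to a nonzero multiple of $v$. So $L$ is simple.

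Let $\Theta$ be the graded algebra endomorphism of $\cS$ with $\Theta(P_{i,r})=\sum_jc_{ij}^{(r)}P_{j,r}$. It is defined over $\A$, because each $c_{ij}$ is an integral combination of monomials in $q,p$. To $h$ attach the corresponding product of complete symmetric functions of the $X_i$. By \eqref{e:th}, the numbers $\langle t,h\rangle$ are the coefficients of the monomials in the image of this product under $\Theta$. Hence $L$ has the same graded dimension as $\Theta(\cS_k)$.

If $\ell=0$, then $\Theta(\cS_k)$ is a polynomial ring with $\operatorname{rank}\mathsf C^{(m)}$ generators in degree $m$. This rank is $n-\mu_m$ by Lemma \ref{l:smith}.

Let $\ell>0$. We may assume $k=\bar k$. We use standard facts on Witt vectors; see \cite[\S1]{He}. The spectrum of the ring of symmetric functions is the ring scheme $\mathbb W$ of big Witt vectors. The power sums are its ghost components, and the grading comes from multiplication by the Teichm\"uller elements $[c]$. Comparing ghost components over $\A$, we see that $\Theta$ corresponds to multiplication on $\mathbb W^n$ by the matrix $\mathsf C$ evaluated at $[q],[p]$.

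Over $k$ the ring scheme $\mathbb W$ is a product of copies of the $\ell$-typical Witt scheme $W$, indexed by the integers $r\geq1$ prime to $\ell$. The element $[c]$ has component $[c^r]$ in the $r$th copy. So the coordinates $\xi_0,\xi_1,\dots$ of that copy have degrees $r,r\ell,r\ell^2,\dots$, and our matrix acts on the $r$th copy of $W^n$ as $\mathsf C^{(r)}$. The group $GL_n(R)$ acts on $W^n$ by graded automorphisms. We may therefore replace $\mathsf C^{(r)}$ by its Smith normal form.

In characteristic $\ell$, multiplication by $\ell^e$ on $W$ is the map
\[
(\xi_0,\xi_1,\dots)\mapsto(\underbrace{0,\dots,0}_{e},\xi_0^{\ell^e},\xi_1^{\ell^e},\dots).
\]
Hence an elementary divisor $\ell^e$ contributes to the image one polynomial generator in each degree $r\ell^j$ with $j\geq e$. An elementary divisor $0$ contributes none. The equations in \eqref{e:mu} hold for $m=r\ell^j$ if and only if they hold for $r$. By Lemma \ref{l:smith} there are $n-\mu_m$ generators in degree $m$.
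\end{proof}

Let $L_M=\bigoplus_{|a|=M}Le^a$ be the toroidal module that corresponds to $L$ under Theorem \ref{t:main}. We grade toroidal modules by the degree in $\cS_k$. By \eqref{e:size}, the grading by size has the same graded submodules.

\begin{thm}\label{t:irr}
Let $n\geq3$, let $k$ be any field, and let $q,\kappa\in k^\times$.
\begin{enumerate}
\item The toroidal module $\cF_M(k)$ is irreducible if and only if neither $q/\kappa$ nor $q\kappa$ is a root of unity.
\item Every graded composition factor of $\cF_M(k)$ is a shift of $L_M$. Each summand $Le^a$ of $L_M$ has graded dimension $\prod_{m\geq1}(1-y^m)^{\mu_m-n}$. The multiplicities of the shifts have generating function $\prod_{m\geq1}(1-y^m)^{-\mu_m}$.
\end{enumerate}
\end{thm}

\begin{proof}
The ring $\cS_k$ has graded dimension $\prod_m(1-y^m)^{-n}$. So (2) follows from Theorem \ref{t:main} and Proposition \ref{p:L}. These also show that $\cF_M(k)$ is irreducible exactly when all $\mu_m$ vanish. By \eqref{e:mu} this means that neither $p=(q/\kappa)^n$ nor $pq^{-2n}=(q\kappa)^{-n}$ is a root of unity.
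\end{proof}

\subsection{Irreducible $U_q'(\sll)$-modules of level $1$}
The next statement was obtained in \cite[\S6.2]{STU} for generic $q$ in characteristic zero and $\kappa=q$.

\begin{cor}\label{c:level1}
Let $p=1$ or $p=q^{2n}$, for instance $\kappa=q^{\pm1}$. Then $L_M$ is irreducible under $U_1$. Hence, over every field and for every $q$, the irreducible module of highest weight $\Lambda_{M\bmod n}$ over Lusztig's form of $U_q'(\sll)$ carries a toroidal action of level $(0,1)$.
\end{cor}

\begin{proof}
Let $J=\{1,\dots,n-1\}$. The $\A$-algebra generated by the Chevalley generators of $U_1$ is graded, is normalized by $\psi$ and $T$, and contains $\ee_i,\ff_i$ for $i\in J$. The proofs of Proposition \ref{p:lower} and Lemma \ref{l:proj} therefore show that its closure on $\cF_M$ contains all $Y^{b,a}$ with $Y\in\cH_J$. So it suffices to prove that $L$ is simple over $\cH_J$.

As an $\cH_J$-module, $L$ has a simple subquotient generated by the vector of degree $0$. Its graded dimension is computed as in Proposition \ref{p:L}, from the matrices $(c^{(r)}_{ij})_{i,j\in J}$. These are tridiagonal, with diagonal entries $-1-q^{-2r}$ and adjacent entries $1$ and $q^{-2r}$. Their elementary divisors are $1,\dots,1$ and $1+q^{2r}+\dots+q^{2(n-1)r}$. If $p=1$ or $p=q^{2n}$, then by Lemma \ref{l:smith} those of $\mathsf C^{(r)}$ are the same with one more $0$. So this subquotient has the graded dimension of $L$, and it equals $L$.
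\end{proof}

\subsection{The lattice of submodules in characteristic zero}
Put
\begin{gather*}
I_-=\{m\geq1:p^m=1,\ q^{2m}\neq1\},\qquad
I_+=\{m\geq1:p^m=q^{2nm},\ q^{2m}\neq1\},\\
I_0=\{m\geq1:p^m=q^{2m}=1\}.
\end{gather*}

\begin{cor}
Let $\ell=0$. The lattice of toroidal submodules of $\cF_M(k)$ is isomorphic to the lattice of those subspaces of the polynomial ring
\[
k[\,\xi_m\ (m\in I_-),\ \eta_m\ (m\in I_+),\ \zeta_m\ (m\in I_0)\,]
\]
which are stable under multiplication by all $\xi_m$ and under all $\partial/\partial\eta_m$. In particular, if $p$ has finite order $e$ and $q$ is not a root of unity, it is the lattice of ideals of $k[\xi_e,\xi_{2e},\dots]$.
\end{cor}

\begin{proof}
Let $\mathcal V_m$ be the span of $P_{1,m},\dots,P_{n,m}$. Taking logarithms of $h_i(w)$ and $t_i(w)$, we see that the action of $\cH$ on $\cS_k$ is generated by multiplications from subspaces $\mathcal P_m\subset\mathcal V_m$ and by derivations from subspaces $\mathcal D_m\subset\mathcal V_m^*$. Their dimensions are the ranks of $\mathsf A^{(m)}$ and $\mathsf D^{(m)}$, namely $n-\chi(p^m=q^{2nm})$ and $n-\chi(p^m=1)$. The pairing between them has rank $n-\mu_m$.

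Choose a basis of $\mathcal V_m$ adapted to both $\mathcal P_m$ and $\mathcal D_m^\perp$, and use its members as variables. For $n-\mu_m$ of them both the multiplication and the derivative are available. Counting dimensions, there are $\chi(m\in I_-)$ variables with multiplication only, $\chi(m\in I_+)$ with the derivative only, and $\chi(m\in I_0)$ with neither. The polynomials in the variables of the first kind form an absolutely simple module over a Weyl algebra. Removing this tensor factor does not change the lattice of submodules. Now apply Theorem \ref{t:main}.
\end{proof}

\end{document}
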